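# Memory-multi-fractional Brownian motion in heterogeneous space: exact scaling at patches and interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time scaling of memory-multi-fractional Brownian motion (MMFBM) when the particle's own position selects the memory exponent. The process is then nonlinear as well as non-Markovian. For a finite patch with exponent $\alpha_1$ in a medium with exponent $\alpha_2$, we prove that the mean-squared displacement (MSD) has exponent $\gamma=\max(\alpha_2,\alpha_1-1)$ in every dimension. This law was previously known for a switch at a prescribed time. For an interface between two half-spaces with $\alpha_1>\alpha_2$, we obtain the exponents of all absolute moments. The spectrum is bilinear, and the MSD exponent is $(1-\vartheta)\alpha_1+\vartheta\gamma$. Here $\vartheta=1/2$ for $\alpha_1\le1$, and otherwise $\vartheta$ is the persistence exponent of Riemann-Liouville fractional Brownian motion. The proofs rest on a maximum principle for the memory.

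---

Tracers in cytoplasm, membranes and polymer solutions often spread anomalously, $\langle x^2(t)\rangle\simeq t^\alpha$, with the long-range correlations of fractional Brownian motion (FBM) [1]. Such media are seldom uniform, and a tracer meets different values of $\alpha$ as it moves.

Wang et al. [2] incorporated a changing exponent in MMFBM,

$$X(t)=\int_0^t\sqrt{\alpha(s)}\,(t-s)^{(\alpha(s)-1)/2}\,dB(s),\tag{1}$$

where $B$ is a Wiener process. Constant $\alpha$ gives Riemann-Liouville FBM (RL-FBM). For a step from $\alpha_1$ to $\alpha_2$ at a fixed time, they found the long-time MSD exponent

$$\gamma=\max(\alpha_2,\alpha_1-1).\tag{2}$$

They left exponents that vary in space as an open problem. Later models use other prescribed protocols [3] or random protocols independent of the motion [4,5]. For state-dependent exponents, existence and path regularity have been studied [6,7], and Ref. [6] also gives finite-time moment bounds. To our knowledge, long-time exponents in two-phase media are known for continuous time random walks [8,9], but not for Eq. (1).

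Here we find these exponents for the two basic geometries, a patch and an interface, for all $\alpha_1\ne\alpha_2$ in $(0,2]$. Complete proofs are in the Supplementary Material (SM).

A simple estimate shows the difficulty. Let $p(s)$ be the probability that $\alpha(s)=\alpha_1$. The Itô isometry gives

$$\langle X^2(t)\rangle=\int_0^t\Big[\alpha_1(t-s)^{\alpha_1-1}p(s)+\alpha_2(t-s)^{\alpha_2-1}\big(1-p(s)\big)\Big]ds,\tag{3}$$

but $p$ now depends on the solution. For a patch on the line, a Gaussian closure would set $p\simeq\langle X^2\rangle^{-1/2}$. It predicts the Flory-type exponent $\max(\alpha_2,2\alpha_1/3)$. We show that this prediction is wrong whenever it differs from $\alpha_2$.

*Space-dependent protocols.* Let $\alpha(s)\in\{\alpha_1,\alpha_2\}$ be any non-anticipating (progressively measurable) protocol. We consider two classes, with constants $L>0$ and $\tau\ge0$.

- **Patch.** $\alpha(s)=\alpha_2$ whenever $s>\tau$ and $|X(s)|>L$. With positive probability, $\alpha_1$ is used for a positive time.
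- **Interface.** $\alpha_1>\alpha_2$, with $\alpha(s)=\alpha_1$ whenever $X(s)<-L$ and $\alpha(s)=\alpha_2$ whenever $X(s)>L$.

The switching rule inside $[-L,L]$ is arbitrary. Since $L$ is arbitrary too, the particle may start on either side of the actual boundary. The patch class contains the step protocol of Ref. [2].

These classes include every solution of a sharp rule $\alpha(s)=\alpha(X(s))$ for either geometry. They also include relays, which switch at two distinct thresholds that may be arbitrarily close. Relays have a unique solution (SM I). We neither need nor prove solvability of the sharp rule.

*Finite patch.* We write $f\asymp g$ if $f/g$ stays between two positive constants at long times.

**Theorem 1.** For every patch protocol, in any dimension,

$$\langle X^2(t)\rangle=t^{\gamma+o(1)}.\tag{4}$$

If $\alpha_1<1+\alpha_2$, then $\langle X^2(t)\rangle\asymp t^{\alpha_2}$.

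Thus the law (2) survives unlimited re-entry into the patch, under any feedback rule. For $\alpha_1=1.8$ and $\alpha_2=0.2$ the exponent is $0.8$, whereas the closure gives $1.2$.

The closure fails because a patch with strong memory empties itself. For $\alpha_1>\alpha_2$, Eqs. (3) and (4) bound the mean time spent with exponent $\alpha_1$ by $t^{1+\gamma-\alpha_1+o(1)}$. When $\gamma<2\alpha_1/3$, this is far below the Gaussian estimate $t^{1-\gamma/2}$.

*Interface.* Let $R$ be RL-FBM with exponent $\alpha_1\in(1,2]$. Aurzada and Dereich [10] proved that

$$P\Big(\sup_{t\le S}R(t)\le1\Big)=S^{-\theta+o(1)},\qquad S\to\infty,\tag{5}$$

with a persistence exponent $\theta=\theta(\alpha_1)\in[1/4,1/2]$. Put $\vartheta=\theta$ for $\alpha_1>1$ and $\vartheta=1/2$ for $\alpha_1\le1$.

**Theorem 2.** For every interface protocol and every $q>0$,

$$\langle|X(t)|^q\rangle=t^{\zeta(q)+o(1)},\qquad
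\zeta(q)=\begin{cases}q\gamma/2,&q\le2\vartheta,\\ q\alpha_1/2-\vartheta(\alpha_1-\gamma),&q\ge2\vartheta.\end{cases}\tag{6}$$

For $\alpha_1\le1$, the sharper relation $\langle|X(t)|^q\rangle\asymp t^{\zeta(q)}$ holds.

The MSD therefore has three regimes:

| Regime | MSD exponent |
|---|---|
| $\alpha_1\le1$ | $(\alpha_1+\alpha_2)/2$ |
| $1<\alpha_1\le1+\alpha_2$ | $(1-\theta)\alpha_1+\theta\alpha_2$ |
| $\alpha_1\ge1+\alpha_2$ | $\alpha_1-\theta$ |

The arithmetic mean also arises for two-layer continuous time random walks [8,9]. In the other two regimes, a first-passage exponent enters the MSD. For a planar interface in higher dimensions, the theorem applies to the normal coordinate, and by Eq. (3) all coordinates have the same MSD.

*Displacement distribution.* MMFBM with a deterministic protocol is Gaussian [2]. At an interface, Eq. (6) gives instead

$$\frac{\langle X^4(t)\rangle}{\langle X^2(t)\rangle^2}=t^{\vartheta(\alpha_1-\gamma)+o(1)}.\tag{7}$$

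The motion is strongly anomalous in the sense of Ref. [11]. Low moments retain the exponent $\gamma$ of the temporal step. High moments are set by rare, long excursions into medium 1.

*Conclusions.* The exponent (2) governs finite patches and the low moments at an interface. The MSD exponent at an interface lies strictly between $\gamma$ and $\alpha_1$. None of these exponents depends on the switching rule in the boundary layer.

Our results do not determine amplitudes or the $t^{o(1)}$ factors, and no closed form for $\theta$ is supplied. The proofs use that there are only two exponents, so continuous profiles $\alpha(x)$ remain open.

---

# Supplementary Material

## I. Decomposition and basic estimates

Put $H=\alpha_1/2$, $H_2=\alpha_2/2$, $\beta=H-1/2$ and $\beta_2=H_2-1/2$. Let $\varphi(s)$ be the indicator of $\alpha(s)=\alpha_1$. Then $X=Y+Z$, where

$$M(t)=\sqrt{\alpha_1}\int_0^t\varphi\,dB,\qquad Y(t)=\int_0^t(t-r)^\beta dM(r),\qquad Z(t)=\sqrt{\alpha_2}\int_0^t(t-r)^{\beta_2}(1-\varphi)\,dB.$$

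All processes vanish for $t\le0$. The filtration is $(\mathcal F_t)$, and $x_\pm=\max(\pm x,0)$. Positive constants $c,C$ are independent of the horizon $T$.

Let $[F]_\eta$ be the $\eta$-Hölder seminorm of $F$ on $(-\infty,T]$. The Burkholder-Davis-Gundy (BDG) inequality bounds the $L^n$ norm of $Y(t)-Y(s)$ by $CT^{H-\eta}|t-s|^\eta$ for every $\eta<H$, and similarly for $Z$ and $M$. Kolmogorov's criterion on the rescaled interval then gives continuous versions with

$$\big\|[F]_\eta\big\|_n\le CT^{H_F-\eta},\qquad 0<\eta<H_F,\quad n\ge1,\tag{S1}$$

where $H_Y=H$, $H_Z=H_2$ and $H_M=1/2$.

A relay is constructed successively: keep the current exponent until the next threshold is hit. The switching times cannot accumulate. Otherwise the limiting protocol would produce a discontinuous $X$, contradicting (S1).

For fixed $t\ge1$, let $U_s$ be the integral (1) with its upper limit replaced by $s\le t$. This is a martingale with $U_t=X(t)$. Since $\alpha u^{\alpha-1}$ increases with $\alpha$ for $u\ge1$, its total quadratic variation $V$ obeys

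$$v:=t^{\min(\alpha_1,\alpha_2)}-1\le V\le t^{\max(\alpha_1,\alpha_2)}+1.\tag{S2}$$

Stopped when its quadratic variation reaches $v$, $U$ is centered Gaussian with variance $v$. Jensen's inequality therefore gives

$$\langle|X(t)|\rangle\ge\sqrt{2v/\pi}.\tag{S3}$$

Define the *contact set* $\mathcal C$ as the union of $(-\infty,0]$ and the closed support of $\varphi(s)\,ds$. The martingale $M$ is constant on each interval outside $\mathcal C$. By continuity, $X\le L$ on $\mathcal C$ for an interface. For a patch, $|X|\le L+\sup_{[0,\tau]}|X|$ on $\mathcal C$.

## II. Maximum principle for the memory

If $M$ is frozen at time $s$, then $Y$ continues as

$$\hat Y_s(u)=\int_0^s(s+u-r)^\beta dM(r)=u^\beta M(s)+\beta\int_0^s(s+u-r)^{\beta-1}M(r)\,dr.$$

Define $\hat Z_s(u)$ likewise. Integration by parts gives all such integrals a pathwise meaning. In particular, $Y(s+u)=\hat Y_s(u)$ if $M$ is constant on $[s,s+u]$. For $\beta>0$, we also have $|\hat Y_s(u)|\le(s+u)^\beta\sup_{[0,s]}|M|$.

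The next identity is the prediction formula of FBM [12,13]. We check that it holds for our martingale $M$.

**Lemma 1.** Let $\beta\neq0$ and $\kappa=\sin(\pi\beta)/\pi$. Almost surely, for all $s\ge0$ and $u>0$,

$$\hat Y_s(u)-Y(s)=\kappa u^{1+\beta}\int_0^\infty\frac{Y(s)-Y(s-r)}{r^{1+\beta}(u+r)}\,dr.\tag{S4}$$

*Proof.* For $-1<\beta<0$ and $x>0$, Euler's beta integral gives

$$\int_0^\infty\frac{dr}{r^{1+\beta}(u+r)}=-\frac1{\kappa u^{1+\beta}},\qquad\int_0^x\frac{(x-r)^\beta\,dr}{r^{1+\beta}(u+r)}=-\frac{(x+u)^\beta}{\kappa u^{1+\beta}}.$$

The second integral reduces to the first under $r=xy/(1+y)$. Hence

$$(x+u)^\beta-x^\beta=\kappa u^{1+\beta}\int_0^\infty\frac{x^\beta-(x-r)_+^\beta}{r^{1+\beta}(u+r)}\,dr,$$

where $(x-r)^\beta_+=0$ for $r\ge x$. Both sides are analytic for $|\mathrm{Re}\,\beta|<1$, so the identity also holds for $\beta>0$.

Set $x=s-r'$ and integrate against $dM(r')$. The stochastic Fubini theorem applies because the numerator has $L^2(0,s)$ norm $O(\min(r^\eta,1))$ for some $\eta>\beta$. Continuity in $(s,u)$ completes the proof. ∎

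Applied to $Z$, the lemma yields

$$|\hat Z_s(u)-Z(s)|\le C[Z]_\eta u^\eta,\qquad\max(\beta_2,0)<\eta<H_2.\tag{S5}$$

Only the seminorm up to time $s$ is needed here. For $\beta_2=0$ the left side vanishes.

For $\beta>0$, put

$$J_\pm(s)=\int_0^\infty[Y(s)-Y(s-r)]_\pm\,r^{-1-\beta}dr.$$

Equation (S4) and its limit $u\to\infty$ give

$$-u^\beta J_-(s)\le\hat Y_s(u)-Y(s)\le u^\beta J_+(s),\qquad M(s)=\kappa\,[J_+(s)-J_-(s)].\tag{S6}$$

The next two lemmas are related to maximum principles for one-sided fractional derivatives [14]. Both also hold for $-Y$.

**Lemma 2.** If $\beta\le0$, the maximum of $Y$ on $(-\infty,t]$ is attained in $\mathcal C$.

*Proof.* For $\beta<0$, Eq. (S4) and the first beta integral express $\hat Y_s(u)$ as an average of the values of $Y$ before $s$. For $\beta=0$, $\hat Y_s(u)=Y(s)$. Thus $Y$ cannot first reach a positive maximum in an interval on which $M$ is constant. ∎

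**Lemma 3.** Let $\beta>0$, and let $\omega\ge0$ be continuous, concave and strictly increasing on $[0,\infty)$. If $Y(s)-Y(t)\le\omega(t-s)$ for all $s\in\mathcal C$ with $s\le t$, then this holds for all $s\le t$.

*Proof.* Otherwise $Y(s)-Y(t)-\omega(t-s)$ has a positive maximum at some $s_0\in(0,t)\setminus\mathcal C$. Let $\mu<0$ be a supporting slope of the concave function $s\mapsto\omega(t-s)$ at $s_0$. Then

$$Y(s)-Y(s_0)\le\mu(s-s_0)\qquad\text{for all }s\le t.$$

In particular, $Y(s_0)-Y(s_0-r)\ge\mu r$. This is strict for large $r$, because $Y$ vanishes at negative times. Since

$$\kappa u^{1+\beta}\int_0^\infty\frac{dr}{r^{\beta}(u+r)}=u,$$

Eq. (S4) gives $\hat Y_{s_0}(u)-Y(s_0)>\mu u$. But for small $u$ we have $\hat Y_{s_0}(u)=Y(s_0+u)\le Y(s_0)+\mu u$, a contradiction. ∎

**Corollary.** Let $\beta>0$ and $t\le T$, and suppose $|X|\le\Lambda$ on $\mathcal C\cap[0,t]$. For $\ell>0$, $\beta<\eta_1<H$ and $0<\eta<H_2$,

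$$\sup_{[0,t]}|M|\le C\Big([Y]_{\eta_1}\ell^{\eta_1-\beta}+\Lambda\ell^{-\beta}+[Z]_\eta\int_\ell^\infty\frac{\min(r,T)^\eta}{r^{1+\beta}}\,dr\Big).\tag{S7}$$

*Proof.* It suffices to bound $M(s)$ for $s\in\mathcal C\cap[0,t]$. If also $s-r\in\mathcal C$, then $Y=X-Z$ gives

$$|Y(s)-Y(s-r)|\le2\Lambda+[Z]_\eta r^\eta.$$

Lemma 3 extends this to all $r$ (by a limit if $[Z]_\eta=0$). We may replace $r$ by $\min(r,T)$, because $Y$ vanishes at negative times. In Eq. (S6), use this bound for $r>\ell$ and the Hölder bound on $Y$ for $r\le\ell$. ∎

## III. MSD for a patch

### A. The case $\alpha_1>\alpha_2$

By (S2), the MSD at time $T$ is at least $T^{\alpha_2}-1$. For $\alpha_1\ge1$, Eq. (3) also bounds it below by $\alpha_1(T/2)^{\alpha_1-1}\int_0^{T/2}p\ge cT^{\alpha_1-1}$. This proves the lower bound.

For the upper bound take $\Lambda=L+\sup_{[0,\tau]}|X|$, which has all moments. If $\beta\le0$, Lemma 2 gives $|X(T)|\le\Lambda+2\sup_{[0,T]}|Z|$, and (S1) finishes the proof.

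If $\beta>0$, we use $|Y(T)|\le T^\beta\sup_{[0,T]}|M|$ and (S7) with $\ell=1$.

- For $H_2>\beta$, choose $\eta\in(\beta,H_2)$ and $H-\eta_1<H_2-\beta$. Then $\|\sup|M|\|_2\le CT^{H_2-\beta}$, so the MSD is at most $CT^{\alpha_2}$.
- For $H_2\le\beta$, the integral in (S7) is bounded. Taking $\eta$ close to $H_2$ and $\eta_1$ close to $H$ gives $\|\sup|M|\|_2\le T^{o(1)}$. The MSD is at most $T^{\alpha_1-1+o(1)}$.

### B. The case $\alpha_1<\alpha_2$

The upper bound is (S2). For the lower bound, fix $\ell>1$ with $\sqrt{2(\ell^{\alpha_1}-1)/\pi}>2L$, and let $t>\ell+\tau$.

Given $\mathcal F_{t-\ell}$, $X(t)$ is a known number $y$ plus the end value of a martingale with quadratic variation in $[\ell^{\alpha_1}-1,\ell^{\alpha_2}+1]$. As in (S3), the conditional mean of $|X(t)|$ is at least $\max(|y|,\sqrt{2(\ell^{\alpha_1}-1)/\pi})$. Its conditional second moment is at most $y^2+\ell^{\alpha_2}+1$.

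The Paley-Zygmund inequality gives $P(|X(t)|>L)\ge c$, uniformly in $y$ and $t$. Hence $1-p(t)\ge c$, and Eq. (3) is at least $cT^{\alpha_2}$.

In higher dimensions, all these arguments apply to each Cartesian component. This proves Theorem 1. ∎

## IV. Interface with $\alpha_1\le1$

Lemma 2 gives $X(T)\le L+2\sup_{[0,T]}|Z|$, so $\|X(T)_+\|_2\le CT^{H_2}$. Since $\langle X(T)\rangle=0$, this and (S3) imply

$$\langle X(T)_+\rangle=\langle X(T)_-\rangle\asymp T^{H_2}.\tag{S8}$$

Paley-Zygmund now gives $P(X(T)\ge cT^{H_2})\ge c$. Together with Jensen's inequality, this proves Eq. (6) for $q\le1$.

For $q>1$, put $\lambda=T^H$ and consider the martingale $U$ ending at $X(T)$. By Doob's inequality, $|U|$ reaches $\lambda$ with probability at most $\langle|X(T)|\rangle/\lambda$. Conditionally on that event, BDG and (S2) bound the $q$th moment by $C\lambda^q$. On the complement, $|X(T)|^q\le\lambda^{q-1}|X(T)|$. Therefore

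$$\langle|X(T)|^q\rangle\le CT^{H_2+(q-1)H}.\tag{S9}$$

This upper bound forces the lower one. Indeed,

$$cT^{H_2}\le\langle X(T)_-\rangle\le L+\sqrt{\langle X^2(T)\rangle\,p(T)},$$

so $p(T)\ge cT^{H_2-H}$ for large $T$. Equation (3) then gives $\langle X^2(T)\rangle\ge cT^{H+H_2}$.

The exponent in (S9) is linear in $q$ and is attained at $q=2$. By Hölder's inequality it is attained for every $q>1$: interpolate between $q$ and $3$ if $q<2$, and between $1$ and $q$ if $q>2$. ∎

## V. Interface with $\alpha_1>1$

### A. Persistence below a moving boundary

The following lemma uses the drift argument of Ref. [10].

**Lemma 4.** For fixed $b_0>0$ and real $a_0$,

$$P\big(R(u)\le b_0+a_0u^\beta\text{ for all }u\le S\big)=S^{-\theta+o(1)}.$$

*Proof.* The function $f(u)=(a_0/r_0)\int_0^{r_0}(u-r)_+^\beta dr$ is a Cameron-Martin shift of $R$, with norm bounded uniformly in $S$. For small $r_0$, we have $|f(u)-a_0u^\beta|\le|a_0|r_0^\beta\le b_0/2$. The event thus lies between $\{R-f\le b_0/2\}$ and $\{R-f\le3b_0/2\}$ on $[0,S]$.

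For every $n>1$, the Cameron-Martin formula and Hölder's inequality give $P(R-f\in A)\le C_nP(R\in A)^{1/n}$. The same holds with $R$ and $R-f$ exchanged. Now use Eq. (5) and self-similarity, and let $n\downarrow1$. ∎

For a stopping time $\sigma$, we write

$$R_\sigma(u)=\sqrt{\alpha_1}\int_\sigma^{\sigma+u}(\sigma+u-r)^\beta dB(r).$$

On $\{\sigma<\infty\}$, this is a copy of $R$ independent of $\mathcal F_\sigma$.

### B. Scales and regularity

Fix a sufficiently small $\varepsilon>0$, and then take $T$ large. Put

$$\nu=\gamma/2=\max(H_2,\beta),\qquad m=T^{\nu-\beta},\qquad h=T^{20\varepsilon}m^2.$$

Then $T/m^2=T^{\alpha_1-\gamma}$ and $1\ll h\ll T$. The constant $K$ may change from line to line and depends only on $\alpha_1,\alpha_2,q$. *Negligible* means smaller than every power of $1/T$. By (S2) and Cauchy-Schwarz, negligible events do not affect our moment bounds.

Let $G_s\in\mathcal F_s$ be the event that, up to time $s$, the Hölder seminorms of $Y,Z,M$ of orders $H_F-\varepsilon/2$ are at most $T^\varepsilon$. By (S1), the complement of $G_T$ is negligible. On $G_s$, for $s\le T$,

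$$|Z(s)-Z(s-r)|\le w(r):=T^\varepsilon m(1+r)^\beta,\qquad r\ge0.$$

We record two consequences. First, on $G_T$ and for $s\le T$,

$$X(s)\ge-L\quad\Longrightarrow\quad J_-(s)\le T^{2\varepsilon}m.\tag{S10}$$

Indeed, $Y(s-r)-Y(s)\le2L+w(r)\le2w(r)$ whenever $s-r\in\mathcal C$. Lemma 3 extends this to all $r$, and $r$ may again be replaced by $\min(r,T)$. Using the Hölder bound on $Y$ for $r\le1$, we get $J_-(s)\le CT^\varepsilon m\log T$.

Second, suppose $|X|\le\Lambda$ on $\mathcal C\cap[0,t]$, with $\Lambda\ge1$ and $t\le T$. On $G_T$, Eq. (S7) with $\ell=\Lambda^{1/H}$ gives

$$\sup_{[0,t]}|M|\le T^{2\varepsilon}\big(m+\Lambda^{1/(2H)}\big).\tag{S11}$$

We also need a lower bound on fluctuations. Put $b=T^{-\varepsilon}h$. Let $G\subset G_T$ be the event that, in addition, $Y$ oscillates by at least $b^H$ on every interval of length $h$ in $[0,T]$ on which $X<-L$.

The complement of $G$ is negligible. To see this, divide time into cells of length $b$. If $\varphi=1$ on a cell, the increment of $Y$ equals a term known at the start of the cell plus an independent Gaussian of variance $b^{2H}$. So the conditional probability that $\varphi=1$ on the cell and the increment is at most $b^H$ in modulus is below $0.7$. An interval of length $h$ contains at least $T^\varepsilon-2$ consecutive cells. A union bound over the at most $T$ starting cells finishes the argument.

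### C. Escape after a long excursion

An *excursion* is a maximal interval on which $X<-L$. It is *long* if its length exceeds $h$. Let $\rho_k$ be the end of the $k$th long excursion, with $\rho_k=\infty$ if there is no such end. Put $a=T^{-6\varepsilon}h^{1/2}=T^{4\varepsilon}m$.

We first show that on $G$, for $\rho=\rho_k\le T$,

$$\hat Y_\rho(u)-Y(\rho)\ge3au^\beta\qquad\text{for all }u\ge h.\tag{S12}$$

By the definition of $G$, $|Y(\rho)-Y(\rho-r)|\ge b^H/2$ for some $r\le h$. This difference is positive, since $X(\rho-r)\le X(\rho)$ and $w(h)\le2T^{-9\varepsilon}h^H\ll b^H$. By Hölder continuity, it remains at least $b^H/4$ on a subinterval of $[0,h]$ of length $T^{-4\varepsilon}h$.

For $u\ge h$, this subinterval contributes at least $cT^{-5\varepsilon}h^{1/2}u^\beta$ to (S4). By (S10), the negative part of (S4) is at most $T^{-8\varepsilon}h^{1/2}u^\beta$. This proves (S12).

Let $E_k$ be the event that $\rho_k<\infty$ and $M\ge M(\rho_k)-a$ on $[\rho_k,\rho_k+h]$. After $\rho_k$, $M$ is a time-changed Wiener process whose clock runs at rate at most $\alpha_1$. Hence, on $\{\rho_k<\infty\}$,

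$$P(E_k\mid\mathcal F_{\rho_k})\ge ca/\sqrt h=cT^{-6\varepsilon}.\tag{S13}$$

On $G\cap E_k\cap\{\rho_k+h\le T\}$, we claim that

$$\mathcal C\cap[\rho_k+h,T]=\emptyset,\qquad X(T)\ge a(T-\rho_k)^\beta.\tag{S14}$$

Let $s$ be the first point of $\mathcal C\cap[\rho_k+h,T]$, or $s=T$ if there is none, and put $u=s-\rho_k$. Then $M\ge M(\rho_k)-a$ on all of $[\rho_k,s]$. Integration by parts gives $Y(s)\ge\hat Y_{\rho_k}(u)-au^\beta$. With (S12),

$$X(s)\ge-L+2au^\beta-w(u)\ge au^\beta>L.$$

Thus $s\notin\mathcal C$, which proves (S14).

We have $\rho_{k+1}\in\mathcal C$ and $\rho_{k+1}>\rho_k+h$ whenever $\rho_{k+1}$ is finite. On $G\cap\{\rho_n\le T\}$, all of $E_1,\dots,E_{n-1}$ must therefore fail. Successive conditioning in (S13) bounds the probability of this by $(1-cT^{-6\varepsilon})^{n-1}$. Outside a negligible event, at most $\lceil T^{7\varepsilon}\rceil$ long excursions occur before $T$.

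### D. Upper bound on the moments

Suppose the $k$th long excursion starts at $g$. Then $\sigma=g+h$ is a stopping time. If the excursion is still running at time $\sigma+\ell\le T$, then for all $u\le\ell$,

$$0>X(\sigma+u)-X(g)=[Z(\sigma+u)-Z(g)]+[\hat Y_g(h+u)-Y(g)]+\int_g^\sigma(\sigma+u-r)^\beta dM(r)+R_\sigma(u).$$

On $G_T$, the first three terms on the right are bounded below, respectively, by

$$-w(h+u),\qquad-T^{2\varepsilon}m(h+u)^\beta,\qquad-T^\varepsilon h^{1/2}(h+u)^\beta.$$

The second bound is (S6) with (S10), and the third follows by integration by parts. With $h_1=4T^{2\varepsilon}h$, we obtain

$$R_\sigma(u)\le h_1^H\big[1+(u/h_1)^\beta\big]\qquad\text{for all }u\le\ell.$$

By self-similarity and Lemma 4, this has probability at most $C(\ell/h_1)^{-\theta+\varepsilon}$.

Let $D$ be the length of the longest excursion, cut off at time $T$. Summing over $k\le\lceil T^{7\varepsilon}\rceil$ gives

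$$P(D>\ell)\le T^{K\varepsilon}(\ell/m^2)^{-\theta},\qquad m^2\le\ell\le T.\tag{S15}$$

For $\ell\le2h$ this bound is trivial.

On $G_T$, we have $|X|\le L+2T^\varepsilon(1+D)^H$ on $\mathcal C\cap[0,T]$. Equation (S11) therefore yields $|X(T)|\le T^{\beta+K\varepsilon}(m+D^{1/2})$. Integrating (S15),

$$\langle|X(T)|^q\rangle\le T^{K\varepsilon}\max\big(T^{q\nu},\,T^{qH-\theta(\alpha_1-\gamma)}\big)=T^{\zeta(q)+K\varepsilon}.\tag{S16}$$

### E. Lower bound on the moments

Put $d=h^H$, and let $\sigma$ now be the first time at which $X=-d$. We first prove that

$$P(\sigma\le T/4)\ge T^{-K\varepsilon}.\tag{S17}$$

Take $t_1=T/4$ if $H_2>\beta$, and $t_1=d^{2/H_2}$ otherwise. In the first case $d=T^{H_2-2\beta(H-H_2)+20\varepsilon H}$, and in the second $h=T^{20\varepsilon}$. In both cases, for small $\varepsilon$,

$$t_1\le T/4,\qquad d=o(t_1^{H_2}),\qquad t_1^\beta h^{1/2}\le T^{K\varepsilon}t_1^{H_2}.$$

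We may assume $P(\sigma\le t_1)\le1/4$, since otherwise (S17) holds. Let $U$ be the martingale ending at $X(t_1)$, and put $U^*=U_{\min(\sigma,t_1)}$. Let $S\le t_1$ be the time at which its quadratic variation reaches $v=t_1^{\alpha_2}-1$. Optional stopping and Cauchy-Schwarz give

$$\langle|U^*|\rangle\ge\langle|U_{\min(\sigma,S)}|\rangle\ge\langle|U_S|\,\mathbf 1_{\sigma>t_1}\rangle\ge\big(\sqrt{2/\pi}-\tfrac12\big)\sqrt v.$$

Since $\langle U^*\rangle=0$, it follows that $\langle U^*_-\rangle\ge ct_1^{H_2}$.

On $\{\sigma>t_1\}$, we have $U^*>-d$. On $\{\sigma\le t_1\}$, we have $U^*=\hat Y_\sigma(t_1-\sigma)+\hat Z_\sigma(t_1-\sigma)$. On $G_T$, this is at most $T^{K\varepsilon}t_1^{H_2}$ in modulus, by (S5) and by (S11) with $\Lambda=d$. Up to a negligible term,

$$ct_1^{H_2}\le d+T^{K\varepsilon}t_1^{H_2}P(\sigma\le t_1),$$

which proves (S17).

Now work on the $\mathcal F_\sigma$-measurable event $G_\sigma\cap\{\sigma\le T/4\}$, whose probability is at least $T^{-K\varepsilon}$. Because $X(\sigma)$ is a running minimum, $Y(\sigma)-Y(\sigma-r)\le w(r)$ for all $r$. As in (S10), $J_+(\sigma)\le T^{2\varepsilon}m$. Equations (S5) and (S6) then give, for $u\le T$,

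$$\hat Y_\sigma(u)+\hat Z_\sigma(u)\le-d+CT^{2\varepsilon}m(1+u)^\beta\le-\tfrac34d+d\,(u/h)^\beta.$$

Until the first return to $-L$, we have $X(\sigma+u)=\hat Y_\sigma(u)+\hat Z_\sigma(u)+R_\sigma(u)$. Thus, for $\ell\le T$, the independent event

$$R_\sigma(u)\le d\big[\tfrac14-(u/h)^\beta\big]\qquad\text{for all }u\le\ell\tag{S18}$$

keeps $X\le-d/2<-L$ throughout $[\sigma,\sigma+\ell]$.

*High moments.* Take $\ell=T$. By Lemma 4, $p(s)\ge T^{-\theta(\alpha_1-\gamma)-K\varepsilon}$ for $s\in[T/4,T]$. Equation (3) gives $\langle X^2(T)\rangle\ge T^{\zeta(2)-K\varepsilon}$. Since $2\theta\le1$, interpolation with (S16), as in Sec. IV, extends this lower bound to all $q\ge2\theta$.

*Low moments.* Take $\ell=h$, so that (S18) has a fixed positive probability. A long excursion then starts before $T/4$ with probability at least $T^{-K\varepsilon}$. By (S15), $P(D>T/4)$ is much smaller when $\varepsilon$ is small. Hence $P(\rho_1\le T/2)\ge T^{-K\varepsilon}$.

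Since $a(T/2)^\beta\ge T^\nu$, Eqs. (S13) and (S14) give $P(X(T)\ge T^\nu)\ge T^{-K\varepsilon}$. Therefore $\langle|X(T)|^q\rangle\ge T^{q\nu-K\varepsilon}$ for every $q>0$.

Letting $\varepsilon\downarrow0$ completes the proof of Theorem 2. ∎
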